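\documentclass[reprint,onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}

\begin{document}

\title{Exact transport exponents for diffusion in a fractal sponge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the transport exponents of a sponge built on a product of fractal sets, in any dimension and without a closure ansatz. The solution rests on an operational time shared by all coordinates. When sets of dimensions $\alpha,\beta,\gamma$ are replaced by power-law densities, as proposed by Iomin and Sandev, we obtain the exact scaling of all moments and the sharp logarithmic asymptotics of the tails. Their memory exponent $(1+\beta)(1+\gamma)/4$ has to be replaced by $(1+\beta)(1+\gamma)/[4-(1-\beta)(1-\gamma)]$. We then treat the Cantor sets themselves, with no smoothing. The mean squared displacement along the axis of dimension $\alpha$ grows as $t^{(1+\alpha_*)/(1+\alpha)}$, where $\alpha_*$ is the smallest of the dimensions. Diffusion in such a sponge is therefore normal in at least one direction, and subdiffusion requires anisotropy.
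\end{abstract}

\maketitle

\section{Introduction}\label{int}

A basic question about a porous material is how its geometry fixes the rate at which heat or particles spread through it~\cite{bear,nigmatullin}. The comb is the simplest geometry with an anomalous answer~\cite{WeHa}. It is described by the Fokker-Planck equation~\cite{ArBa}
\begin{equation}\label{comb}
\partial_tP=D_x\delta(y)\partial_x^2P+D_y\partial_y^2P
\end{equation}
for the probability density function (PDF), and its mean squared displacement (MSD) along the backbone grows as $t^{1/2}$. Sandev, Iomin and Kantz extended the model to a fractal set of backbones~\cite{SIK15} and then to a planar fractal mesh~\cite{SIK17}.

Motivated by porous low-$k$ dielectrics, Iomin and Sandev~\cite{IS} recently introduced a three-dimensional sponge built on Cantor sets of dimensions $\alpha,\beta,\gamma$. They replaced the sets by power-law densities and eliminated $z$ and $y$ with an exponential ansatz. This led to a fractional Fokker-Planck equation (FFPE) for the marginal PDF,
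\begin{equation}\label{ffpe}
\partial_tP_1=\mathcal D_0\,\partial_t\int_0^tdt'\,\frac{(t-t')^{\mu_0-1}}{\Gamma(\mu_0)}\,\partial_x^2\left[|x|^{2-\bar\alpha_0}P_1(x,t')\right],
\end{equation}
and to their main result
\begin{equation}\label{old}
\langle x^2(t)\rangle\propto t^{2\mu_0/\bar\alpha_0},\qquad
\mu_0=\frac{(1+\beta)(1+\gamma)}4,\qquad \bar\alpha_0=2-(1-\alpha)(1-\mu_0).
\end{equation}

Several related geometries have been treated by other means. Bertacchi~\cite{Be} proved a scaling limit for the lattice comb. Cs\'aki and F\"oldes~\cite{CsFo} obtained strong approximations for planar grids in which one family of lines is sparse and the other is complete. Balankin \textit{et al.}~\cite{Ba} found normal diffusion on self-similar Cantor tartans. The closest work in method is that of Deuschel and Elad Altman~\cite{DeEA}, who use martingales and time changes for a planar lattice with conductances constant along lines. Their conductances are bounded below and heavy tailed, so that no line is missing. We know of no derivation of the exponents for a network that is sparse in several directions with different dimensions.

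Our aim is to remove both approximations behind eq.~\eqref{old}, the ansatz and the smoothing of the sets. Each of them turns out to change the exponent. Without the ansatz, the result is eq.~\eqref{main1}, with the tail law \eqref{tail}. Without the smoothing as well, it is eq.~\eqref{main2}, which needs no self-similarity of the sets.

Section~\ref{sets} specifies the fractal sets. In Section~\ref{sde} we formulate the diffusion equation and identify the operational time. The transport characteristics are derived in Section~\ref{sol}, where limiting cases are also compared, and Section~\ref{sum} is a summary. Three appendices contain the technical parts of the proofs.

\section{Fractal sets}\label{sets}

We work in $n\ge2$ dimensions. The $i$th axis carries a closed set $S_i$, the support of a locally finite measure $m_i$. Let $M_i^\pm(R)$ be the mass between $0$ and $\pm R$, an atom at the origin being shared equally between the two sides. We assume that, as $R\to\infty$, either
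\begin{subequations}\label{growth}
\begin{align}
M_i^\pm(R)&\asymp R^{\alpha_i},\label{Ga}\\
\text{or only}\qquad M_i^\pm(R)&=R^{\alpha_i+o(1)},\label{Gb}
\end{align}
\end{subequations}
with $0\le\alpha_i\le1$. Here $\asymp$ means that the ratio stays between two positive constants.

For example, let $\mathcal C$ be the middle-third Cantor set. Condition \eqref{Ga} holds for the Hausdorff measure on $\pm\bigcup_{k\ge0}3^k\mathcal C$, for a sum of delta functions over the integer points of this set, and for the length measure on a neighborhood of it of fixed width. Condition \eqref{Gb} says only that the mass dimension exists. It covers every realization of a random set that has this property.

The smoothed description of Refs.~\cite{Ta,IS} is the choice
\begin{equation}\label{rho}
m_i(dx)=\rho_i(x)\,dx,\qquad \rho_i(x)=\frac{|x|^{\alpha_i-1}}{\Gamma(\alpha_i)},\qquad 0<\alpha_i\le1 .
\end{equation}
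We set
\begin{equation}
g_i=\frac1{\rho_i},\qquad \epsilon_i=\frac{1-\alpha_i}{1+\alpha_i},\qquad \alpha_*=\min_i\alpha_i .
\end{equation}
For $n=3$ we also write $(x,y,z)$ and $(\alpha,\beta,\gamma)$. Averages are denoted by $\langle\cdot\rangle$, and $\|\xi\|_q=\langle|\xi|^q\rangle^{1/q}$. A process $x$ has quadratic variation $[x]_t$ and running maximum $x^*(t)=\max_{t'\le t}|x(t')|$. The positive constants $c$ and $C$ may change from line to line.

\section{Sponge diffusion equation}\label{sde}

The channels parallel to the $i$th axis consist of the points whose other coordinates lie in the sets $S_j$. They carry the measure $\lambda_i=dx_i\prod_{j\ne i}m_j(dx_j)$. A diffusion equation also needs a storage measure $\sigma$, which is the pore volume or the heat capacity. If $P$ is the PDF with respect to $\sigma$, conservation of probability reads
\begin{equation}\label{general}
\sigma\,\partial_tP=\sum_{i=1}^nD_i\,\partial_i(\lambda_i\,\partial_iP),
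\end{equation}
with constants $D_i>0$. For $n=3$ the right-hand side is that of eq.~(5) of Ref.~\cite{IS}. We consider two cases.

\subsection{Power-law sponge}

With the densities \eqref{rho} and with $\sigma$ the ordinary volume, eq.~\eqref{general} becomes
\begin{equation}\label{pl}
\partial_tP=\sum_iD_i\prod_{j\ne i}\rho_j(x_j)\,\partial_i^2P,\qquad P(\mathbf x,0)=\delta(\mathbf x).
\end{equation}
This is the model to which eq.~\eqref{old} refers. By its solution we mean the law of the It\^o process
\begin{equation}\label{langevin}
\dot x_i=\Big[2D_i\prod_{j\ne i}\rho_j(x_j)\Big]^{1/2}\zeta_i(t),\qquad \mathbf x(0)=0,
\end{equation}
driven by independent white noises. The coefficient of $\partial_i^2$ does not depend on $x_i$, so It\^o's formula gives eq.~\eqref{pl} in the sense of distributions. We now solve eq.~\eqref{langevin}.

For any solution, the $x_i$ are orthogonal continuous local martingales with $[x_i]_t=2D_i\theta_i(t)$, where $\theta_i(t)=\int_0^t\prod_{j\ne i}\rho_j(x_j)\,dt'$. Since the $\theta_i$ are finite, no time is spent on the planes where some $\rho_j$ is infinite. Knight's theorem~\cite[Sec.~V.1]{RY} states that such martingales can be written as $x_i(t)=B_i(\theta_i(t))$, with \emph{independent} Brownian motions $B_i$ of diffusion coefficients $D_i$.

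The function $a_i(v)=\int_0^v\rho_i(B_i)\,dv'$ is finite, because $\rho_i$ is locally integrable, and it increases strictly to infinity. A change of variable gives
\begin{equation}\label{clock}
a_i(\theta_i(t))=\int_0^t\prod_{j=1}^n\rho_j(x_j)\,dt'\equiv\tau(t),
\end{equation}
which is the same for every $i$. Put $Y_i=B_i\circ a_i^{-1}$. These are independent one-dimensional diffusions with generators $D_ig_i(x)\partial_x^2$, and eq.~\eqref{clock} yields
\begin{equation}\label{rep}
x_i(t)=Y_i(\tau(t)),\qquad \tau=A^{-1},\qquad A(u)=\int_0^u\prod_{j=1}^ng_j(Y_j(u'))\,du' .
\end{equation}
Conversely, take independent $Y_i$. Then $A$ is continuous and increases strictly to infinity (Appendix~\ref{appA}), and eq.~\eqref{rep} defines orthogonal local martingales with the required quadratic variations. Hence eq.~\eqref{langevin} has a solution, unique in law, and it is given by eq.~\eqref{rep}. Appendix~\ref{appA} also shows that all moments of $\tau(t)$ and $x_i^*(t)$ are finite.

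\subsection{Cantor sponge}

If the sets have gaps, the particle is confined to the channels, and the storage must be located there too. We allow any measures obeying \eqref{growth} and any $\sigma$ with
\begin{equation}\label{storage}
c\lambda\le\sigma\le C\lambda,\qquad \lambda=\lambda_1+\dots+\lambda_n .
\end{equation}
This includes both natural readings of the delta functions in Ref.~\cite{IS}. For thin wires, $\sigma=\lambda$. For channels of finite width, $m_i$ is the length measure on a thickened set and $\sigma$ is the ordinary volume of the channels, so that $\lambda/n\le\sigma\le\lambda$. The initial PDF is any bounded density with compact support.

The integral \eqref{clock} has no meaning for singular measures, but the common operational time still exists. Define $\Phi_{i,0}=1$ and
\begin{equation}\label{Phi}
\Phi_{i,k}(\pm R)=\int_{[0,R]}(R-r)\,\Phi_{i,k-1}(\pm r)\,dM_i^\pm(r),\qquad R\ge0,
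\end{equation}
so that $\Phi_{i,k}''=\Phi_{i,k-1}m_i$. In Appendix~\ref{appB} we construct the diffusion and establish two properties. First, the $x_i$ are continuous martingales with
\begin{equation}\label{brackets}
[x_i]_t=2D_i\theta_i(t),\qquad \theta_i(t)=\int_0^t\frac{d\lambda_i}{d\sigma}(\mathbf x)\,dt',\qquad ct\le\sum_i\theta_i(t)\le Ct .
\end{equation}
Second, there is a single continuous nondecreasing process $\tau(t)$, with $\tau(0)=0$, such that for all $i$ and all $k\ge1$
\begin{equation}\label{mart}
N_{i,k}(t)=\Phi_{i,k}(x_i(t))-\Phi_{i,k}(x_i(0))-D_i\int_0^t\Phi_{i,k-1}(x_i)\,d\tau
\end{equation}
is a martingale with $d[N_{i,k}]=\Phi_{i,k}'(x_i)^2\,d[x_i]$.

\section{Solution and transport characteristics}\label{sol}

\subsection{Moments in the power-law sponge}

By Brownian scaling, $Y_i(\ell u)$ has the same law as $\ell^{1/(1+\alpha_i)}Y_i(u)$, as a process in $u$. Under this scaling $g_i(Y_i)$ acquires the factor $\ell^{\epsilon_i}$ and $A$ the factor $\ell^\kappa$, where $\kappa=1+\sum_j\epsilon_j$. By eq.~\eqref{rep}, the process $\mathbf x(t)$ is exactly self-similar. For all $q>0$ and $t>0$,
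\begin{equation}\label{main1}
\langle|x_i(t)|^q\rangle=C_{i,q}\,t^{q\nu_i},\qquad
\nu_i=\frac1{(1+\alpha_i)\kappa},\qquad \kappa=1+\sum_{j=1}^n\frac{1-\alpha_j}{1+\alpha_j},
\end{equation}
with $0<C_{i,q}<\infty$. Dimensional analysis of eq.~\eqref{pl} suggests the same exponents. The uniqueness and the finite moments obtained above make this a proof.

To compare with eq.~\eqref{old}, write $\nu_1=\mu/\bar\alpha$, where
\begin{equation}\label{mu}
\frac1\mu=1+\sum_{j\ge2}\epsilon_j,\qquad \bar\alpha=2-(1-\alpha_1)(1-\mu).
\end{equation}
In three dimensions this gives
\begin{equation}\label{mu3}
\mu=\frac{(1+\beta)(1+\gamma)}{4-(1-\beta)(1-\gamma)} .
\end{equation}
Since $1/\nu_1=(1+\alpha)/\mu+1-\alpha$, the exponent increases strictly with $\mu$. The exponent \eqref{old} is therefore correct if $\beta=1$ or $\gamma=1$, and too small in all other cases. The discrepancy comes from the ansatz, eq.~(9) of Ref.~\cite{IS}. It uses $D_z\rho_1(x)$ as the diffusivity along $z$, whereas the coefficient of $\partial_z^2$ is $D_z\rho_1(x)\rho_2(y)$.

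There is a simple check. Stopping eq.~\eqref{besq} at $u=\tau(t)$ gives
\begin{equation}\label{equi}
\frac{\langle|x_i(t)|^{1+\alpha_i}\rangle}{\Gamma(2+\alpha_i)D_i}=\langle\tau(t)\rangle\qquad\text{for every }i .
\end{equation}
Formally, this also follows from eq.~\eqref{pl} by two integrations by parts. For $\alpha=1$ and $\beta=\gamma=1/2$, it forces $\langle x^2\rangle$ and $\langle|y|^{3/2}\rangle$ to be proportional. Equation~\eqref{main1} gives $t^{3/5}$ for both. The FFPEs of Ref.~\cite{IS} for the two axes give $t^{9/16}$ and $t^{3/5}$.

We turn to the generalized diffusion coefficient and put $p=2\nu_1\le1$. The MSD equals the mean quadratic variation. Using the scaling once more, we find
\begin{align}
\langle x_1^2(t)\rangle&=2D_1\int_0^\infty du\,\big\langle g_1(Y_1(u))\,\mathbf 1_{A(u)<t}\big\rangle
=2D_1\Big\langle g_1(Y_1(1))\int_0^{[t/A(1)]^{1/\kappa}}u^{\epsilon_1}du\Big\rangle\nonumber\\
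&=(1+\alpha_1)D_1\big\langle g_1(Y_1(1))\,A(1)^{-p}\big\rangle\,t^p .\label{ampl}
\end{align}
The average can be bounded through the moments that follow from eq.~\eqref{kernel},
\begin{equation}
G_j(b)=\langle g_j(Y_j(1))^b\rangle=\Gamma(\alpha_j)^bK_j^{b\epsilon_j}\,
\frac{\Gamma\big(\frac{\alpha_j}{1+\alpha_j}+b\epsilon_j\big)}{\Gamma\big(\frac{\alpha_j}{1+\alpha_j}\big)},\qquad
K_j=(1+\alpha_j)^2\Gamma(\alpha_j)D_j ,
\end{equation}
where $G_j(b)=\infty$ if the argument in the numerator is not positive. Indeed, $\kappa A(1)$ is a weighted mean, with weight $\kappa u^{\kappa-1}du$ on $[0,1]$, of variables distributed as $\prod_jg_j(Y_j(1))$. Hence $\langle\kappa A(1)\rangle=\prod_jG_j(1)$, and Jensen's inequality gives $\langle[\kappa A(1)]^{-2p}\rangle\le\prod_jG_j(-2p)$. The reverse H\"older and Cauchy-Schwarz inequalities then yield
\begin{equation}\label{bounds}
G_1\big(\tfrac1{1+p}\big)^{1+p}\prod_jG_j(1)^{-p}
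\le\frac{\langle x_1^2(t)\rangle}{(1+\alpha_1)D_1(\kappa t)^p}
\le G_1(2)^{1/2}\prod_jG_j(-2p)^{1/2}.
\end{equation}
The upper bound is finite when all $\alpha_j>2/3$. Expanding the gamma functions shows that the ratio of the two bounds is $1+O(\sum_j\epsilon_j^2)$. They thus fix the coefficient exactly to first order in the $1-\alpha_j$.

\subsection{Moments in the Cantor sponge}

No scaling is available here, and we use eqs.~\eqref{brackets} and \eqref{mart} instead. Let $\eta=0$ under \eqref{Ga}, and let $\eta>0$ be arbitrarily small under \eqref{Gb}. Constants may depend on $\eta$ and on the order of a moment, but not on $t$, which is taken large.

We first estimate $\Phi_{i,k}$. On either half-line, eq.~\eqref{Phi} gives, for $0\le R'<R/2$,
\[
\tfrac R2\,[M_i^\pm(R/2)-M_i^\pm(R')]\,\Phi_{i,k-1}(\pm R')\le\Phi_{i,k}(\pm R)\le[RM_i^\pm(R)]^k .
\]
Suppose $\alpha_i>0$. With a small $\eta'>0$, choose $R'=\eta'R$ under \eqref{Ga} and $R'=R^{1-\eta'}$ under \eqref{Gb}. The difference of masses is then at least $M_i^\pm(R/2)/2$ for large $R$. Induction on $k$ gives
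\begin{equation}\label{Phib}
c|x|^{k(1+\alpha_i)-\eta}-C\le\Phi_{i,k}(x)\le C(1+|x|)^{k(1+\alpha_i)+\eta}.
\end{equation}
For $k=1$ this also holds when $\alpha_i=0$, because $\Phi_{i,1}(\pm R)=\int_0^RM_i^\pm(r)\,dr$.

\emph{Upper bound on the operational time.} The Burkholder-Davis-Gundy (BDG) inequality states that $\|N^*\|_q\le C\|[N]^{1/2}\|_q$ for a continuous local martingale starting at zero~\cite[Sec.~IV.4]{RY}. With eq.~\eqref{brackets} it gives
\begin{equation}\label{diffusive}
\|x_i^*(t)\|_q\le C\sqrt t\qquad\text{for all $i$ and $q$}.
\end{equation}
Take $j$ with $\alpha_j=\alpha_*$. By eq.~\eqref{mart}, $D_j\tau\le\Phi_{j,1}(x_j)+|N_{j,1}|$, and $[N_{j,1}]_t^{1/2}\le C(1+x_j^*)^{\alpha_*+\eta}\sqrt t$. A second use of the BDG inequality gives
\begin{equation}\label{tauup}
\|\tau(t)\|_q\le Ct^{(1+\alpha_*+\eta)/2}\qquad\text{for all }q .
\end{equation}

\emph{Upper bound on the displacement.} If $\alpha_i=\alpha_*$, eq.~\eqref{diffusive} is the bound we need. Otherwise $\alpha_i>0$. Take $k\ge2$ and put $q_1=k(1+\alpha_i)-\eta$, $q_2=(k-1)(1+\alpha_i)+\eta$ and $\Xi=\|1+x_i^*(t)\|_{q_1}<\infty$. Doob's maximal inequality, eqs.~\eqref{Phib} and \eqref{mart}, and H\"older's inequality give
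\[
\Xi^{q_1}\le C\big[1+\langle\Phi_{i,k}(x_i(t))\rangle\big]
\le C\big[1+\langle\tau\,(1+x_i^*)^{q_2}\rangle\big]
\le C\big[1+\|\tau\|_{q_1/(q_1-q_2)}\big]\,\Xi^{q_2}.
\]
We divide by $\Xi^{q_2}$ and use eq.~\eqref{tauup}. Since $k$ is arbitrary,
\begin{equation}\label{xup}
\|x_i^*(t)\|_q^{\,1+\alpha_i-2\eta}\le Ct^{(1+\alpha_*+\eta)/2}\qquad\text{for all }q .
\end{equation}

\emph{Lower bound.} By eq.~\eqref{brackets}, for each large $t$ some coordinate satisfies $\langle x_l^2(t)\rangle\ge ct$. Its fourth moment is at most $Ct^2$. The Paley-Zygmund inequality then gives $\Pr(|x_l(t)|\ge c\sqrt t)\ge c$. From eqs.~\eqref{mart} and \eqref{Phib} with $k=1$, and from $\alpha_l\ge\alpha_*$, we obtain $\langle\tau(t)\rangle\ge ct^{(1+\alpha_*-\eta)/2}$. The same two equations, now for an arbitrary axis $i$, give
\begin{equation}\label{xlow}
\big\langle(1+|x_i(t)|)^{1+\alpha_i+\eta}\big\rangle\ge c\langle\tau(t)\rangle\ge ct^{(1+\alpha_*-\eta)/2}.
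\end{equation}
This bounds $\|x_i\|_q$ from below for $q\ge3$. For $0<q<3$ we combine it with the upper bound and with $\|x_i\|_3\le\|x_i\|_q^{\vartheta}\|x_i\|_4^{1-\vartheta}$, where $1/3=\vartheta/q+(1-\vartheta)/4$.

The two bounds match. For every sponge obeying \eqref{Ga} and \eqref{storage}, and every $q>0$,
\begin{equation}\label{main2}
\langle|x_i(t)|^q\rangle\asymp t^{q\tilde\nu_i},\qquad 2\tilde\nu_i=\frac{1+\alpha_*}{1+\alpha_i},\qquad t\to\infty .
\end{equation}
Under \eqref{Gb}, letting $\eta\to0$ gives $\langle|x_i(t)|^q\rangle=t^{q\tilde\nu_i+o(1)}$.

For thin wires more is true. Since $\sigma=\lambda$, we have $\sum_i\theta_i=t$. This gives a sum rule that holds at all times,
\begin{equation}\label{sumrule}
\sum_i\frac{\langle[x_i(t)-x_i(0)]^2\rangle}{2D_i}=t .
\end{equation}
If the sponge, the constants $D_i=D$ and the initial PDF are invariant under permutations of the axes, each MSD is exactly $2Dt/n$. If instead a single axis $j$ has the smallest dimension, eq.~\eqref{main2} gives $\langle t-\theta_j(t)\rangle=o(t)$. Since $x_j$ is a Brownian motion evaluated at time $\theta_j$, the variable $x_j(t)/\sqrt{2D_jt}$ tends to a standard Gaussian, and $\langle x_j^2\rangle\sim2D_jt$.

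\subsection{Limiting cases and asymptotic behavior}

The two exponents can be written in parallel form,
\begin{equation}\label{parallel}
\frac1{\nu_i}=(1+\alpha_i)\Big(1+\sum_j\epsilon_j\Big),\qquad
\frac1{\tilde\nu_i}=(1+\alpha_i)\Big(1+\max_j\epsilon_j\Big).
\end{equation}
Smoothing the sets therefore preserves the exponents if and only if at most one $\alpha_j$ is below $1$.

This has a simple interpretation. In operational time $\tau$ the particle explores a box with sides $R_j=\tau^{1/(1+\alpha_j)}$. The elapsed time is of the order of $\tau$ times the storage of the box, divided by $\prod_jR_j^{\alpha_j}$. Smoothing makes the whole volume $\prod_jR_j$ accessible, whereas the channels hold only $\sum_iR_i\prod_{j\ne i}R_j^{\alpha_j}$.

Table~\ref{tab} compares the results. For $n=2$, eq.~\eqref{main1} confirms the exponent found by an ansatz in Ref.~\cite{SIK17}. Equation~\eqref{main2} contains the exponents of the comb, of the grids of Refs.~\cite{SIK15,CsFo} and of the tartan of Ref.~\cite{Ba}. The value $1/4$ in the last row belongs to the hierarchical three-dimensional comb~\cite{Do}. That model differs from the sponge because its $z$ term has no factor $\delta(y)$.

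\begin{table}[h]
\caption{Exponent of $\langle x^2(t)\rangle$ in three dimensions. The total dimension $2.63$ is the value quoted in Ref.~\cite{IS} for a low-$k$ dielectric.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Dimensions & Ref.~\cite{IS}, eq.~\eqref{old} & Power law, eq.~\eqref{main1} & Cantor, eq.~\eqref{main2}\\ \hline
$\alpha=\gamma=1$ & $(1+\beta)/2$ & $(1+\beta)/2$ & $(1+\beta)/2$\\
$\alpha=\beta=\gamma$ & $\frac{2(1+\alpha)^2}{8-(1-\alpha)^2(3+\alpha)}$ & $1/(2-\alpha)$ & $1$\\
$\alpha=\beta=\gamma=2.63/3$ & $0.887$ & $0.890$ & $1$\\
$\alpha=1$, $\beta=\gamma=1/2$ & $9/16$ & $3/5$ & $3/4$\\
$\alpha=1$, $\beta=\gamma\to0$ & $1/4$ & $1/3$ & $1/2$
\end{tabular}
\end{ruledtabular}
\end{table}

We finally consider the shape of the marginal distribution in the power-law sponge. Put $W=\prod_{j\ge2}g_j(x_j)$ and $dm_\perp=\prod_{j\ge2}\rho_j\,dx_j$, and define the transverse ground-state energy
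\begin{equation}\label{E0}
E_0=\inf_{0\ne\phi\in C_c^\infty(\mathbb R^{n-1})}
\frac{\int\big[\sum_{j\ge2}D_jg_j(\partial_j\phi)^2+W\phi^2\big]dm_\perp}{\int\phi^2\,dm_\perp}.
\end{equation}
Appendix~\ref{appC} proves that $E_0>0$ and that, as $r/t^{\nu_1}\to\infty$,
\begin{equation}\label{tail}
-\ln\Pr(|x_1(t)|>r)\sim(2-\mu)\,\mu^{\frac\mu{2-\mu}}
\left[\frac{r^{\bar\alpha}}{\bar\alpha^2\mathcal Dt^\mu}\right]^{\frac1{2-\mu}},\qquad
\mathcal D=\frac{D_1\Gamma(\alpha_1)^{1-\mu}}{E_0}.
\end{equation}
Here $\mu$ and $\bar\alpha$ are given by eq.~\eqref{mu}, and $\sim$ means that the ratio tends to one.

Near the origin we use $dt=W\,d[x_1]/(2D_1)$. Let $L^a$ be the local time of $x_1$ at level $a$ up to $t=1$, that is, its occupation density with respect to $d[x_1]$. Tanaka's formula $L^a=|x_1(1)-a|-|a|-\int_0^1\mathrm{sgn}(x_1-a)\,dx_1$ gives $\|L^a\|_2\le2\|x_1(1)\|_2$. The maximum $W^*$ of $W$ along the path up to $t=1$ has finite moments. By self-similarity, $\Pr(|x_1(t)|\le r)$ does not increase with $t$. Hence
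\[
\Pr(|x_1(1)|\le r)\le\int_0^1\Pr(|x_1(t)|\le r)\,dt\le\frac1{2D_1}\int_{-r}^r\|W^*\|_2\|L^a\|_2\,da ,
\]
and so, for all $r,t>0$,
\begin{equation}\label{center}
\Pr(|x_1(t)|\le r)\le Cr/t^{\nu_1}.
\end{equation}

These two results settle the status of the FFPE~\eqref{ffpe}. Regard $\mu_0\in(0,1]$, $\bar\alpha_0\in(1,2]$ and $\mathcal D_0$ as free parameters. Its Fox $H$-function solution spreads as $t^{\mu_0/\bar\alpha_0}$, has a tail of the form \eqref{tail}, and is proportional to $|x|^{\bar\alpha_0-2}$ near the origin.\footnote{See eqs.~(31)--(33) of Ref.~\cite{IS}. A minus sign is missing in the exponential of eq.~(32) there.} Matching the spreading rate and the tail forces $(\mu_0,\bar\alpha_0,\mathcal D_0)=(\mu,\bar\alpha,\mathcal D)$. If $\alpha_1<1$ and $\mu<1$, then $\bar\alpha<2$, and the divergence at the origin contradicts eq.~\eqref{center}. In that case exactly one choice of parameters reproduces the scaling and the tail, and no choice gives the exact marginal PDF. This holds already for the planar mesh.

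\section{Summary}\label{sum}

We have shown that all coordinates of a particle in a product sponge share one operational time. With power-law densities, the coordinates are independent in that time. This yields the exact exponents \eqref{main1}, which correct those of Ref.~\cite{IS} whenever both transverse sets are fractal. It also yields the coefficient \eqref{ampl} and the tail \eqref{tail}.

For the Cantor sets themselves, the same operational time leads to eq.~\eqref{main2}, which depends only on the mass dimensions. The axis of smallest dimension always shows normal diffusion. An axis is subdiffusive exactly when its dimension is larger than that. If long-time subdiffusion is observed in an isotropic porous material, it must therefore have a cause outside this channel geometry.

We have not found the full PDF in closed form. The coefficient \eqref{ampl} is an average with the explicit bounds \eqref{bounds}, and $E_0$ is given by a variational problem. For the subdiffusive axes of a Cantor sponge we have determined the order of growth of the moments, but not their prefactors.

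\appendix

\section{One-dimensional diffusions and the operational time}\label{appA}

We drop the index $i$. By the It\^o-Tanaka formula, $Q=|Y|^{1+\alpha}$ satisfies
\begin{equation}\label{besq}
\dot Q=\Gamma(2+\alpha)D+\sqrt{2KQ}\,\zeta(u),\qquad K=(1+\alpha)^2\Gamma(\alpha)D .
\end{equation}
Thus $2Q/K$ is a squared Bessel process of dimension $2\alpha/(1+\alpha)$. We use three standard properties of such processes~\cite[Chaps.~IX and XI]{RY}. Their maximum over a bounded time interval has all moments. Solutions driven by the same noise are ordered like their starting points. Starting from zero, $Q(u)/(Ku)$ is gamma distributed with shape $\alpha/(1+\alpha)$. The density of $Y(u)$ with respect to $\rho\,dx$ is therefore
\begin{equation}\label{kernel}
\pi_u(x)=\mathrm{const}\times u^{-\alpha/(1+\alpha)}\exp\big[-|x|^{1+\alpha}/(Ku)\big].
\end{equation}

The $Y_j$ spend no time at zero, so $A$ is strictly increasing. Its integrand is nondecreasing in each $|Y_j|$. Hence, for every starting point $\mathbf y$, we have $\langle e^{-A(1)}\rangle_{\mathbf y}\le\langle e^{-A(1)}\rangle_0=e^{-c}<1$. For integer $k$, the Markov property gives
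\begin{equation}\label{expo}
\langle e^{-A(k)}\rangle_{\mathbf y}\le e^{-ck},\qquad \Pr(\tau(t)\ge k)=\Pr(A(k)\le t)\le e^{t-ck}.
\end{equation}
So $A(\infty)=\infty$, and $\tau(t)$ has all moments. By the Cauchy-Schwarz inequality and scaling,
\[
\langle x_i^*(t)^q\rangle\le\sum_{k\ge1}\Pr(\tau(t)\ge k-1)^{1/2}\,k^{q/(1+\alpha_i)}\,\|Y_i^*(1)\|_{2q}^q<\infty .
\]
In particular the $x_i$ are true martingales, and the stopping used in eq.~\eqref{equi} is justified.

We also need the first time $H_r$ at which $|Y|=r$. For $0\le\omega\le1$, let $\psi$ be the even solution of $D\psi''=q\rho^{1-\omega}\psi$ with $\psi(0)=1$. With $b=2-(1-\alpha)(1-\omega)$, it is given by a modified Bessel function,
\[
\psi(x)=\Gamma(1-1/b)\,(\xi/2)^{1/b}I_{-1/b}(\xi),\qquad \xi=\sqrt{q/D}\int_0^{|x|}\rho^{(1-\omega)/2}dx' .
\]
The process $\psi(Y)\exp[-q\int g(Y)^\omega du]$ is a bounded martingale up to $H_r$, and $\ln\psi\sim\xi$ for large $\xi$. For a starting point $0\le r'<r$ and $q\to\infty$, we conclude that
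\begin{equation}\label{wkb}
-\ln\Big\langle e^{-q\int_0^{H_r}g(Y)^\omega du}\Big\rangle_{r'}=\ln\frac{\psi(r)}{\psi(r')}\sim\sqrt{q/D}\int_{r'}^r\rho^{(1-\omega)/2}dx .
\end{equation}

\section{Diffusion on the Cantor sponge}\label{appB}

The weak form of eq.~\eqref{general} is $\int h\,\partial_tP\,d\sigma=-\mathcal E(P,h)$, where
\begin{equation}
\mathcal E(f,h)=\sum_iD_i\int\partial_if\,\partial_ih\,d\lambda_i ,
\end{equation}
defined at first on $C_c^\infty(\mathbb R^n)$. A planar form of this type, with a different storage measure, appears in Ref.~\cite{DeEA}.

The form is well defined and closable in $L^2(\sigma)$. To see this, let $f_k\to0$ in $L^2(\sigma)$ and $\partial_if_k\to w$ in $L^2(\lambda_i)$. Since $\lambda_i\le C\sigma$, integration by parts along the channels gives $\int wh\,d\lambda_i=-\lim\int f_k\partial_ih\,d\lambda_i=0$ for all $h\in C_c^\infty$. Thus $w=0$. By the chain rule, the closure is a regular, strongly local Dirichlet form on the support of $\sigma$. Its semigroup is what we mean by the solution of eq.~\eqref{general}.

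Let $m=m_1\otimes\dots\otimes m_n$. We use three facts about such forms~\cite{FOT}. They hold outside a set of starting points of zero capacity, and hence for our initial densities.

(i) The semigroup is that of a Markov process with continuous paths, which can end only by escaping to infinity (Sec.~4.5 and Chap.~7 there).

(ii) Suppose that $(\int_F|f|\,dm)^2\le C_F[\mathcal E(f,f)+\int f^2d\sigma]$ for every compact $F$ and all $f\in C_c^\infty$. Then $m$ is the Revuz measure of a continuous nondecreasing additive functional $\tau(t)$ (Secs.~2.2 and 5.1).

(iii) Suppose further that $f$ is continuous and locally in the domain of the form, and that $\mathcal E(f,h)=-\int h\varphi\,dm$ for all $h\in C_c^\infty$, with $\varphi$ continuous. Then $f(\mathbf x(t))-f(\mathbf x(0))-\int_0^t\varphi(\mathbf x)\,d\tau$ is a continuous local martingale with quadratic variation $2\sum_iD_i\int_0^t(\partial_if)^2d\theta_i$ (Secs.~5.2--5.5).

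The hypothesis of (ii) follows from the one-dimensional inequality
\[
\max_{|x_1|\le R}f^2\le C_R\int_{-R}^R\big[f^2+(\partial_1f)^2\big]dx_1 ,
\]
integrated against $m$ over $[-R,R]^n$, and from the Cauchy-Schwarz inequality.

Any locally Lipschitz function of a single coordinate is locally in the domain, as one sees by mollifying it and multiplying by a cutoff. For $f=x_i$ we have $\mathcal E(f,h)=0$, so (iii) and \eqref{storage} give eq.~\eqref{brackets}. The quadratic variations grow at most linearly. Hence there is no escape in finite time, and the $x_i$ are martingales with all moments.

For $f=\Phi_{i,k}(x_i)$, integration by parts gives
\[
\mathcal E(f,h)=D_i\int\Phi_{i,k}'\,\partial_ih\;dx_i\prod_{j\ne i}m_j(dx_j)=-D_i\int h\,\Phi_{i,k-1}(x_i)\,dm .
\]
The same measure $m$ appears for every $i$, so (iii) gives eq.~\eqref{mart} with a single $\tau$. Since $\Phi_{i,k}'$ grows at most polynomially, $[N_{i,k}]_t$ has all moments, and $N_{i,k}$ is a true martingale.

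\section{Tail of the marginal distribution}\label{appC}

A large displacement requires the particle to stay near the coordinate planes, where transport along $x_1$ is fast. The cost of doing so is a transverse zero-point energy. This is the Born-Oppenheimer idea, used for product potentials by Simon~\cite{Si}. We combine it with path-integral bounds in the spirit of Ref.~\cite{CaSi}.

Let $Z=(Y_2,\dots,Y_n)$. For $b>0$, the Feynman-Kac operators
\[
U_h^bf(\mathbf z)=\big\langle e^{-b\int_0^hW(Z)du}f(Z(h))\big\rangle_{\mathbf z}
\]
form a symmetric semigroup on $L^2(m_\perp)$. For $b=1$ its quadratic form is the numerator of eq.~\eqref{E0}. By scaling, multiplying $W$ by $b$ is equivalent to multiplying time by $b^\mu$. Thus
\begin{equation}\label{norm}
\|U_h^b\|=\exp(-E_0b^\mu h).
\end{equation}
The argument for eq.~\eqref{expo} gives $U_k^11\le e^{-ck}$. By symmetry and interpolation between $L^1$ and $L^\infty$, the $L^2$ norm obeys the same bound. Hence $E_0>0$.

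Let $H_r$ refer to $Y_1$, and put $H=H_1$. The physical time at which $|x_1|$ first reaches $1$ is $T=A(H)=\int_0^Hg_1(Y_1)W(Z)\,du$. We show that, as $s\to\infty$,
\begin{equation}\label{laplace}
-\ln\langle e^{-sT}\rangle\sim Js^{\mu/2},\qquad
J=\sqrt{E_0/D_1}\int_0^1\rho_1^{(1-\mu)/2}dx=\frac2{\bar\alpha\sqrt{\mathcal D}} .
\end{equation}

\emph{Upper bound on $\langle e^{-sT}\rangle$.} By eq.~\eqref{besq}, the mean exit time from $(-1,1)$ is bounded uniformly in the starting point. The Markov property then gives $\Pr(H>s)\le Ce^{-cs}$. By eq.~\eqref{wkb} with $\omega=0$, for a small fixed $\eta>0$,
\[
\Pr(H<1/s)\le e^{\eta s}\langle e^{-\eta s^2H}\rangle\le Ce^{-cs}.
\]

Now fix a path of $Y_1$ with $1/s\le H\le s$. The independent process $Z$ feels the potential $b(u)W$, where $b(u)=sg_1(Y_1(u))$. Its propagator from time $1/s$ to time $H$ has norm at most $\exp[-E_0\int_{1/s}^Hb(u)^\mu du]$. For step functions $b(u)$ this follows from eq.~\eqref{norm}, and in general by approximation from below.

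Let $F_s=[-s^2,s^2]^{n-1}$. By eq.~\eqref{kernel}, $\Pr(Z(H)\notin F_s)\le Ce^{-cs}$. On the complementary event, we drop the potential before time $1/s$. The average over $Z$ is then a matrix element of the propagator between the density of $Z(1/s)$ and $\mathbf 1_{F_s}$. The $L^2(m_\perp)$ norms of these two functions are bounded by powers of $s$. Since $\int_0^{1/s}b^\mu du\le C$, averaging over $Y_1$ gives
\[
\langle e^{-sT}\rangle\le Cs^C\Big\langle e^{-E_0s^\mu\int_0^Hg_1(Y_1)^\mu du}\Big\rangle+Ce^{-cs}.
\]
By eq.~\eqref{wkb} with $\omega=\mu$, the right-hand side is $\exp[-(J+o(1))s^{\mu/2}]$.

\emph{Lower bound on $\langle e^{-sT}\rangle$.} Let $F=[-1,1]^{n-1}$. For fixed $b,\eta>0$ we claim that
\begin{equation}\label{block}
U_h^b\mathbf 1_F\ge c\,e^{-(E_0b^\mu+\eta)h}\,\mathbf 1_F,\qquad h\ge2 .
\end{equation}
Choose a normalized, bounded $f\ge0$ with compact support and energy at most $E_0b^\mu+\eta$. The spectral theorem and Jensen's inequality give $(f,U_{h-2}^bf)\ge e^{-(E_0b^\mu+\eta)(h-2)}$.

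Next, the kernel of $U_1^b$ is bounded below on compact sets. Indeed, $W$ is bounded on any box, so the kernel dominates a multiple of the transition density of $Z$ killed outside that box. This density is a product of one-dimensional ones, which are continuous and positive in the interior~\cite[Sec.~4.11]{IM}. Hence $U_1^b\mathbf 1_F\ge cf$, and $U_1^bw\ge c\,(f,w)$ on $F$ for every $w\ge0$. Writing $U_h^b=U_1^bU_{h-2}^bU_1^b$ proves eq.~\eqref{block}.

Fix a partition $0=r_0<\dots<r_N=1$. The durations $h_k=H_{r_k}-H_{r_{k-1}}$ are independent, and during the $k$th of them $g_1(Y_1)\le b_k\equiv g_1(r_k)$. Put $e_k=E_0b_k^\mu+\eta$. We rescale the time of $Z$ by $s^\mu$ and apply eq.~\eqref{block} $N$ times:
\begin{equation}\label{product}
\langle e^{-sT}\rangle\ge\Big\langle\big(U^{b_1}_{s^\mu h_1}\cdots U^{b_N}_{s^\mu h_N}\mathbf 1_F\big)(0)\Big\rangle
\ge c\prod_{k=1}^N\big\langle e^{-e_ks^\mu h_k}\,\mathbf 1_{s^\mu h_k\ge2}\big\rangle .
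\end{equation}
The indicators are asymptotically irrelevant. We have $\Pr(s^\mu h_k<2)\le e^{4e_k}\langle e^{-2e_ks^\mu h_k}\rangle$, and by eq.~\eqref{wkb} this is negligible compared with $\langle e^{-e_ks^\mu h_k}\rangle$. Applying eq.~\eqref{wkb} with $\omega=0$ to each factor, we obtain
\[
\limsup_{s\to\infty}\frac{-\ln\langle e^{-sT}\rangle}{s^{\mu/2}}\le\sum_k\sqrt{e_k/D_1}\int_{r_{k-1}}^{r_k}\rho_1^{1/2}dx .
\]
As $\eta\to0$ and the partition is refined, the sum tends to $J$. This proves eq.~\eqref{laplace}.

\emph{Inversion.} De Bruijn's Tauberian theorem~\cite[Theorem~4.12.9]{BGT} states that, for $0<\mu<2$, eq.~\eqref{laplace} is equivalent to
\[
-\ln\Pr(T\le t)\sim(2-\mu)\,\mu^{\frac\mu{2-\mu}}\big[J^2/(4t^\mu)\big]^{\frac1{2-\mu}},\qquad t\to0 .
\]
Self-similarity gives $\Pr(x_1^*(1)\ge r)=\Pr(T\le r^{-\bar\alpha/\mu})$. So eq.~\eqref{tail} holds for the maximum $x_1^*(1)$. Finally, Doob's inequality for the submartingale $(|x_1|-r)_+$ and H\"older's inequality give, for every $q>1$,
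\[
\Pr(x_1^*(1)\ge r+1)\le\langle(|x_1(1)|-r)_+\rangle\le\|x_1(1)\|_q\,\Pr(|x_1(1)|>r)^{1-1/q}.
\]
We take logarithms, let $r\to\infty$ and then let $q\to\infty$. Together with $|x_1|\le x_1^*$, this shows that $|x_1(1)|$ and $x_1^*(1)$ have the same logarithmic tail. Self-similarity gives eq.~\eqref{tail} for all $t$.

\begin{thebibliography}{99}
\bibitem{bear} J. Bear, \textit{Dynamics of Fluids in Porous Media} (Elsevier, New York, 1972).
\bibitem{nigmatullin} R. R. Nigmatullin, Phys. Status Solidi B \textbf{133}, 425 (1986).
\bibitem{WeHa} G. H. Weiss and S. Havlin, Physica A \textbf{134}, 474 (1986).
\bibitem{ArBa} V. E. Arkhincheev and E. M. Baskin, Sov. Phys. JETP \textbf{73}, 161 (1991).
\bibitem{SIK15} T. Sandev, A. Iomin, and H. Kantz, Fractional diffusion on a fractal grid comb, Phys. Rev. E \textbf{91}, 032108 (2015).
\bibitem{SIK17} T. Sandev, A. Iomin, and H. Kantz, Anomalous diffusion on a fractal mesh, Phys. Rev. E \textbf{95}, 052107 (2017).
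\bibitem{IS} A. Iomin and T. Sandev, Anomalous diffusion in porous fractal media, arXiv:2609.04992 (2026).
\bibitem{Be} D. Bertacchi, Asymptotic behaviour of the simple random walk on the 2-comb, arXiv:math/0605718 (2006).
\bibitem{CsFo} E. Cs\'aki and A. F\"oldes, Random walks on comb-type subsets of $\mathbb Z^2$, arXiv:1810.11810 (2018).
\bibitem{Ba} A. S. Balankin, A. Khalili Golmankhaneh, J. Pati\~no-Ortiz, and M. Pati\~no-Ortiz, Noteworthy fractal features and transport properties of Cantor tartans, Phys. Lett. A \textbf{382}, 1534 (2018).
\bibitem{DeEA} J.-D. Deuschel and H. Elad Altman, Scaling limits of line models in degenerate environment, arXiv:2512.01483 (2025).
\bibitem{Ta} V. E. Tarasov, Chaos \textbf{14}, 123 (2004).
\bibitem{RY} D. Revuz and M. Yor, \textit{Continuous Martingales and Brownian Motion}, 3rd ed. (Springer, Berlin, 1999).
\bibitem{Do} V. Domazetoski, A. Mas\'o-Puigdellosas, T. Sandev, V. M\'endez, A. Iomin, and L. Kocarev, Phys. Rev. Research \textbf{2}, 033027 (2020).
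\bibitem{FOT} M. Fukushima, Y. Oshima, and M. Takeda, \textit{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. (de Gruyter, Berlin, 2011).
\bibitem{Si} B. Simon, Some quantum operators with discrete spectrum but classically continuous spectrum, Ann. Phys. (N.Y.) \textbf{146}, 209 (1983).
\bibitem{CaSi} R. Carmona and B. Simon, Commun. Math. Phys. \textbf{80}, 59 (1981).
\bibitem{IM} K. It\^o and H. P. McKean, \textit{Diffusion Processes and Their Sample Paths} (Springer, Berlin, 1965).
\bibitem{BGT} N. H. Bingham, C. M. Goldie, and J. L. Teugels, \textit{Regular Variation} (Cambridge University Press, Cambridge, 1987).
\end{thebibliography}

\end{document}
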